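# A short proof of the two-parameter non-commutative central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blitvić proved a central limit theorem for variables that commute up to random real coefficients. Its limiting moments count crossings and nestings of pair partitions. We give a short, self-contained proof under the original hypotheses. Two exact identities show that the normalized sums satisfy the $(q,t)$-commutation relations, up to errors controlled by the norms of two scalar matrices. The moments then follow from a recursion. The proof also gives a deterministic form of the theorem with an error bound.

## 1. The theorem

Let $\mathcal A$ be a unital $*$-algebra with a state $\varphi$, and let $b_1,b_2,\ldots\in\mathcal A$. Call $b_i$ and $b_i^*$ the *letters of index $i$*. For a word $w$ in the letters, let $w_i$ be the subword formed by its letters of index $i$. The empty word is $1$.

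Fix $q\in\mathbb R$ and $t>0$. Given non-zero real numbers $\mu_{ij}=\mu_{ji}$ for $i\ne j$, consider the following hypotheses.

- **(H1)** $\varphi(b_i)=\varphi(b_i^*)=\varphi(b_ib_i)=\varphi(b_i^*b_i^*)=\varphi(b_i^*b_i)=0$, and $c=\varphi(b_ib_i^*)$ does not depend on $i$.
- **(H2)** There are constants $\alpha_r$ with $|\varphi(w)|\le\alpha_r$ for every word $w$ of length $r$.
- **(H3)** If the indices in $w$ are weakly increasing, then $\varphi(w)=\prod_i\varphi(w_i)$.
- **(H4)** For $i<j$, we have $b_ib_j=\mu_{ij}\,b_jb_i$ and $b_ib_j^*=t\mu_{ij}\,b_j^*b_i$.

This is Condition 2 of [2]. The relations (H4) and their adjoints are exactly the commutation relations prescribed there, with $\mu_{ij}=\mu_{*,*}(i,j)$ for $i<j$. All references to [2] are to its arXiv version.

Put
$$S=S_N=\frac{b_1+\dots+b_N}{\sqrt N}.$$
A *monomial* $W$ is a product of factors $S$ and $S^*$, possibly empty, whose pattern does not depend on $N$. A *pairing* of $W$ splits its factors into pairs, each consisting of an $S$ and an $S^*$ to the right of it. Pairs in positions $(u,v)$ and $(u',v')$ *cross* if $u<u'<v<v'$, and *nest* if $u<u'<v'<v$. Define
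$$m(W)=\sum_{\pi\text{ a pairing of }W}c^{|\pi|}\,q^{\mathrm{cross}(\pi)}\,t^{\mathrm{nest}(\pi)},$$
where $|\pi|$ is the number of pairs. In particular $m(1)=1$.

**Theorem 1** (Blitvić [2, Theorem 2]). *Let $(\mu_{ij})_{i<j}$ be independent, identically distributed, non-vanishing real random variables with*
$$\mathbb E\mu_{ij}=q/t,\qquad \mathbb E\mu_{ij}^2=1.$$
*For almost every array $(\mu_{ij})$, every sequence $(b_i)$ satisfying (H1)–(H4) obeys*
$$\lim_{N\to\infty}\varphi(W)=m(W)\qquad\text{for all monomials }W.$$

This is the limit stated in [2]. Indeed, $m(W)=0$ when $W$ has odd length, and by (H1),
$$m(S^{\epsilon(1)}\cdots S^{\epsilon(2n)})=\sum_{\pi\in\mathscr P_2(2n)}q^{\mathrm{cross}(\pi)}t^{\mathrm{nest}(\pi)}\prod_{(u,v)\in\pi}\varphi\big(b_1^{\epsilon(u)}b_1^{\epsilon(v)}\big),$$
where $\mathscr P_2(2n)$ is the set of all pair partitions of $\{1,\dots,2n\}$.

## 2. Previous work and what is new

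**The known proof.** The only proof of Theorem 1 that I know is Blitvić's. It extends Speicher's argument [10] for coefficients $\pm1$, and has five stages.

1. Expand a moment over set partitions and reduce to pair partitions.
2. Reorder each paired word by an algorithm, and show that the state factors over the result.
3. Identify the coefficient produced by the algorithm as a product over crossings and nestings.
4. For each partition into $n$ pairs, average this coefficient over $n$ indices and compute the expectation.
5. Bound the variance of each average by a sum over $2n$ indices, and apply Borel–Cantelli.

Later proofs of related theorems follow the same scheme [3], [8, Appendix A], or use graph limits [6].

**The approach here.** The limit in Theorem 1 is an annihilation operator $a$ on the $(q,t)$-Fock space [1]. For $c=1$ it satisfies
$$aa^*=qa^*a+t^{\mathcal N},\qquad t^{\mathcal N}a^*=t\,a^*t^{\mathcal N},$$
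where $\mathcal N$ is the number operator. We show directly that $S$ nearly satisfies these relations, with $N^{-1}\sum_i b_ib_i^*$ in place of $t^{\mathcal N}$.

From the known proof we keep only the counting idea in stage 1. Stages 2–5 are replaced by two identities, Cauchy–Schwarz, a recursion, and one expectation over four indices. We never compute the reordering coefficient of a word with more than four letters. Pairings appear only when we check that $m$ satisfies the recursion.

The argument proves more than Theorem 1. For $i\ne j$ set
$$Q_{ij}=t\mu_{ij},\qquad T_{ij}=\begin{cases}t,&i<j,\\ t\mu_{ij}^2,&i>j,\end{cases}$$
and put $Q_{ii}=T_{ii}=0$. Define the $N\times N$ matrices
$$A_N=(Q_{ij}-q)_{i,j\le N},\qquad B_N=(T_{ij}-t)_{i,j\le N}.$$
Write $\|\cdot\|$ for the operator norm on $\mathbb C^N$.

**Theorem 2.** *Assume (H1)–(H4) for an arbitrary fixed array $(\mu_{ij})$. For every monomial $W$,*
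$$|\varphi(W)-m(W)|\le C\eta_N,\qquad\text{where}\quad \eta_N=\frac{\|A_N\|+\|B_N\|}{N}+\frac1{\sqrt N}.$$
*The constant $C$ depends only on $W$, $q$, $t$ and the $\alpha_r$.*

By comparison, the deterministic statement in [2, Theorem 3] assumes that a separate limit exists for every pair partition. We bypass that statement.

**Credit for ideas.** Kemp [9] gives approximate $q$-commutation as the intuition behind Speicher's theorem. Caspers and Chen [5, Section 3] prove an approximate $q$-relation for the creation operators of a graph-product Fock space. The analogue of identity (4) below appears there, as does the use of the norm of the centered coefficient matrix.

Their setting has the relation $b_ib_i^*=1$ and operator-norm bounds. Neither is available in Theorem 1. The new ingredients are the second identity (5), which produces the nestings, and the estimate (2), which replaces operator-norm bounds.

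Deriving a Wick formula from commutation relations is standard [1, 4]. So is bounding a matrix norm by counting four-cycles [7]. No result from the cited papers is used in the proof.

## 3. Proof

Write $\langle x,y\rangle=\varphi(x^*y)$ and $\|x\|_2=\langle x,x\rangle^{1/2}$. This form is positive semidefinite, so Cauchy–Schwarz applies. For a scalar $N\times N$ matrix $M$ and elements $x_j,y_i\in\mathcal A$,
$$\Big|\sum_{i,j}M_{ij}\langle x_j,y_i\rangle\Big|\le\|M\|\Big(\sum_j\|x_j\|_2^2\Big)^{1/2}\Big(\sum_i\|y_i\|_2^2\Big)^{1/2}.\tag{1}$$
To see this, expand the $x_j$ and $y_i$ in an orthonormal basis of their span modulo null vectors. Use the definition of $\|M\|$ in each coordinate, and sum by Cauchy–Schwarz.

Steps 1–3 are deterministic. In them, indices run from $1$ to $N$, and implied constants do not depend on $N$, on the indices, or on $(\mu_{ij})$.

### Step 1. Size estimates

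*Let $V$ be a monomial, and let $x$ be a word of fixed length in $b_i,b_i^*$, possibly empty. Then*
$$\|xV\|_2^2=O(1),\qquad \|b_iV\|_2^2=O(1/N).\tag{2}$$

By (H4), letters of different indices commute up to a scalar. Sorting a word $w$ by index and using (H3), we see that $\varphi(w)$ is a multiple of $\prod_j\varphi(w_j)$. So by (H1), $\varphi(w)=0$ whenever some $w_j$ is a single letter or equals $b_j^*b_j$.

Let $V$ have length $d$, and expand $\|xV\|_2^2=\varphi(V^*x^*xV)$. We get $N^{-d}$ times a sum over $2d$ indices, whose terms are bounded by (H2). In a non-zero term, each value other than $i$ that occurs among these indices occurs at least twice. Hence there are at most $d$ such values, and there are $O(N^d)$ non-zero terms.

If $x=b_i$, then $i$ must itself occur among the $2d$ indices, since otherwise $w_i=b_i^*b_i$. This leaves at most $d-1$ other values, and so $O(N^{d-1})$ non-zero terms. This proves (2).

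### Step 2. Two identities

Put $p_i=b_ib_i^*$ and $P=N^{-1}\sum_ip_i$. For $i\ne j$,
$$b_ib_j^*=Q_{ij}\,b_j^*b_i,\qquad p_ib_j^*=T_{ij}\,b_j^*p_i.\tag{3}$$
The first rule is (H4) or its adjoint. The second follows from the first, because $b_i^*b_j^*$ equals $\mu_{ij}^{-1}b_j^*b_i^*$ for $i<j$ and $\mu_{ij}b_j^*b_i^*$ for $i>j$.

Summing (3) and adding the diagonal terms gives the exact identities
$$SS^*-qS^*S-P=\frac1N\sum_{i,j}(Q_{ij}-q)\,b_j^*b_i,\tag{4}$$
$$PS^*-tS^*P=\frac1{N^{3/2}}\sum_{i,j}(T_{ij}-t)\,b_j^*p_i+\frac1{N^{3/2}}\sum_ip_ib_i^*.\tag{5}$$

Let $U,V$ be monomials, and apply $\varphi(U^*\,\cdot\,V)$ to the three sums on the right. By (1) and (2),
$$\begin{aligned}
\frac1N\sum_{i,j}(Q_{ij}-q)\langle b_jU,b_iV\rangle&=O(\|A_N\|/N),\\
\frac1{N^{3/2}}\sum_{i,j}(T_{ij}-t)\langle b_jU,p_iV\rangle&=O(\|B_N\|/N),\\
\frac1{N^{3/2}}\sum_i\langle U,p_ib_i^*V\rangle&=O(N^{-1/2}).
\end{aligned}$$

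Write $X\approx Y$ if $\varphi(U^*(X-Y)V)=O(\eta_N)$ for each pair of monomials $U,V$. This equivalence relation is preserved by linear combinations, and by multiplication by monomials on either side. We have shown that
$$SS^*\approx qS^*S+P,\qquad PS^*\approx tS^*P.\tag{6}$$

### Step 3. The recursion

Let $[k]=\sum_{a=0}^{k-1}q^at^{k-1-a}$, so that $[1]=1$ and $[k+1]=q^k+t[k]$. Multiplying repeatedly on the right by $S^*$ and using (6) gives
$$S(S^*)^k\approx q^k(S^*)^kS+[k]\,(S^*)^{k-1}P\qquad(k\ge1).\tag{7}$$

By (H1), $\|b_i\|_2=0$, so $\|S\|_2=0$. By (H3), the elements $p_i-c$ are pairwise orthogonal, so $\|P-c\|_2^2\le\alpha_4/N$. Cauchy–Schwarz and (2) now give
$$\varphi(VS)=\varphi(S^*V)=0,\qquad \varphi(VP)=c\,\varphi(V)+O(N^{-1/2})$$
for every monomial $V$. Therefore (7) implies, for every monomial $U$ and every $k\geq 1$,
$$\varphi\big(US(S^*)^k\big)=c\,[k]\,\varphi\big(U(S^*)^{k-1}\big)+O(\eta_N).\tag{8}$$

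The function $m$ satisfies the same recursion exactly:
$$m\big(US(S^*)^k\big)=c\,[k]\,m\big(U(S^*)^{k-1}\big).\tag{9}$$
Indeed, the displayed $S$ must be paired with one of the last $k$ factors, say the $(a+1)$-st of them. The other $k-1$ of these factors have partners in $U$. So this pair takes part in exactly $a$ crossings and $k-1-a$ nestings. Deleting it leaves an arbitrary pairing of $U(S^*)^{k-1}$. Summing over $a$ gives (9).

Finally, $\varphi(1)=m(1)=1$, and $\varphi(W)=m(W)=0$ if $W$ begins with $S^*$ or ends with $S$. Every other monomial has the form $US(S^*)^k$ with $k\ge1$. Induction on length, using (8) and (9), proves Theorem 2. $\square$

### Step 4. Random coefficients

We now deduce Theorem 1.

*Suppose the law of $\mu_{12}$ has unbounded support.* Then $\sup_{i<j}|\mu_{ij}|=\infty$ almost surely. But for $i<j$, (3), (H3) and (H2) give
$$t\,|\mu_{ij}|\,c^2=|\varphi(b_ib_jb_i^*b_j^*)|\le\alpha_4.$$
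Hence $c=0$. Then $\|S\|_2=\|S^*\|_2=0$, and $\varphi(W)=0=m(W)$ for every non-empty monomial $W$.

*Suppose the law has bounded support.* Let $M_N$ be either $A_N$ or $B_N$. Its entries are bounded by a constant $K$. Since $\mathbb EQ_{ij}=q$ and $\mathbb ET_{ij}=t$ for $i\ne j$, each off-diagonal entry $M_{ij}$ is a mean-zero function of $\mu_{ij}$. We have
$$\|M_N\|^4\le\operatorname{Tr}\big((M_NM_N^{\mathsf T})^2\big)=\sum_{i,j,k,l\le N}M_{ij}M_{kj}M_{kl}M_{il}.$$
If $i,j,k,l$ are distinct, the four factors are independent and the term has mean zero. There are at most $6N^3$ other terms, so
$$\mathbb E\big[(\|M_N\|/N)^4\big]\le 6K^4/N.$$

Thus $\sum_s(\|M_{2^s}\|/2^s)^4$ has finite expectation, and $\|M_{2^s}\|/2^s\to0$ almost surely. For $2^{s-1}<N\le2^s$, the matrix $M_N$ is a corner of $M_{2^s}$, so $\|M_N\|/N\le2\|M_{2^s}\|/2^s$.

Hence $\eta_N\to0$ almost surely. This event depends only on the array $(\mu_{ij})$. On it, Theorem 2 gives $\varphi(W)\to m(W)$ for every sequence satisfying (H1)–(H4) and every monomial $W$. This proves Theorem 1. $\square$

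## 4. Remarks

These remarks are not needed for the proof.

**Fourth moments.** The variance bound in the proof of [2, Lemma 3] tacitly requires $\mathbb E\mu_{12}^4<\infty$. For a single nesting, the average considered there equals
$$tN^{-2}\sum_{i<j\le N}(1+\mu_{ij}^2),$$
which otherwise has infinite variance. The first case of Step 4 shows that Theorem 1 needs no such extra assumption.

**Less randomness.** For uniformly bounded coefficients with mean $q/t$ and second moment $1$, Step 4 uses only that any four distinct coefficients are independent. They need not be identically distributed.

**No randomness.** Theorem 2 also applies to explicit arrays. Let $(h_{ij})$ be the symmetric sign array whose corners are the Sylvester–Hadamard matrices
$$H_1=(1),\qquad H_{2n}=\begin{pmatrix}H_n&H_n\\H_n&-H_n\end{pmatrix}.$$
Suppose $\rho=q/t$ lies in $[-1,1]$ and $\rho^2\ne1/2$. Put $\sigma=\sqrt{1-\rho^2}$ and $\mu_{ij}=\rho+\sigma h_{ij}$, which is non-zero. If $L_N$ is the strictly lower triangular part of $(h_{ij})_{i,j\le N}$, then
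$$A_N=t\sigma(L_N+L_N^{\mathsf T})-qI,\qquad B_N=2t\rho\sigma L_N-tI.$$
For $n$ a power of two, the block form gives $\|L_{2n}\|\le\|L_n\|+\|H_n\|=\|L_n\|+\sqrt n$. Hence $\|L_N\|=O(\sqrt N)$. So for these coefficients, (H1)–(H4) imply $\varphi(W)=m(W)+O(N^{-1/2})$.
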